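\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Pl}{\mathbb P^1}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sE}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\title[Fields of definition of uniformized curves]{On the field of definition of $p$-adically uniformized curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki asked when the canonical lifting of a hyperbolic curve is defined over a number field. For every odd prime $p$, we construct curves over $W(\bar\F_p)$ which carry a Frobenius invariant indigenous bundle and whose moduli have arbitrarily large transcendence degree. For large $p$, we obtain a projective curve over $\bar\F_p$ with a versal $p$-divisible group whose unique lifting is transcendental. These examples are not ordinary. In the ordinary case, we show that a canonical lifting defined over $\Q$ need not be a Shimura curve: the genus four curve $y^{12}=z^3(1-z)^2$ is canonical at $13$ and is not arithmetic.
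\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Mo}, Mochizuki developed a $p$-adic counterpart of the Fuchsian uniformization, which provides canonical liftings of hyperbolic curves from characteristic $p$. Lan-Sheng-Yang-Zuo \cite{LSYZ} later reached these liftings through Higgs-de Rham flows, and Xia \cite{Xia} through $p$-divisible groups. The Serre-Tate lifting of an ordinary abelian variety over $\bar\F_p$ has complex multiplication, so it is defined over a number field. Mochizuki asked when the same is true of his liftings (\cite[Problem 10]{EMO}; see the introduction of \cite{Kr}). Shimura curves give examples, and Krishnamoorthy \cite{Kr} found a criterion for Xia's lifting to be a Shimura curve. In this paper we construct liftings of two other kinds: transcendental ones, and algebraic ones which are not Shimura curves.

Let $p$ be an odd prime, $k=\bar\F_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius automorphism $\sigma$. A \emph{hyperbolic curve} $(X,D)$ over $W$ is a smooth projective curve of genus $g$ with $r$ disjoint sections, where $2g-2+r>0$. Its \emph{transcendence degree} is that over $\Q$ of the field of moduli of $(X,D)_K$. It is zero exactly when $(X,D)_{\bar K}$ is defined over a number field.

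\begin{definition}\label{def}
A \emph{uniformizing crystal} on $(X,D)$ consists of:
\begin{itemize}
\item a rank two bundle $V$ with a logarithmic connection $\nabla$, having trivial determinant and nilpotent residues;
\item a line subbundle $L\subset V$ whose Kodaira-Spencer map $L\to (V/L)\otimes\Omega_X(D)$ is an isomorphism;
\item a morphism of crystals $\varphi:F^*V\to V$ such that $\det\varphi$ is $p$ times a unit and the kernel of $\varphi$ modulo $p$ is $F^*L_k$.
\end{itemize}
We call $(X,D)$ \emph{uniformized} if it carries a uniformizing crystal.
\end{definition}

In the language of \cite{Mo}, $\mathbb P(V)$ is then an indigenous bundle which is \emph{Frobenius invariant}, that is, isomorphic to its renormalized Frobenius pullback. If $D$ is empty, $(V,\nabla,\varphi)$ is the Dieudonn\'e crystal of an everywhere versal $p$-divisible group $G$ of height two on $X_k$ \cite{dJ}. In that case $X$ is the unique lifting of $X_k$ to which $G$ extends \cite{Xia}. Mochizuki's canonical liftings satisfy in addition an ordinariness condition modulo $p$, which is recalled in \S6.

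\begin{theorem}[Mochizuki {\cite[Ch.~III, \S3]{Mo}}]\label{Mochizuki}
A hyperbolic curve over a perfect field of odd characteristic, together with a nilpotent ordinary indigenous bundle, has a lifting to the Witt ring on which the indigenous bundle is Frobenius invariant. This \emph{canonical lifting} is unique up to a unique isomorphism of liftings.
\end{theorem}

Our main result is the following \emph{transcendence theorem}.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item For every odd prime $p$ and every integer $e$, there is a curve over $k$ with four marked points which has uncountably many non-isomorphic uniformized liftings of transcendence degree at least $e$.
\item For every sufficiently large prime $p$, there is a projective curve over $k$, without marked points, which has uncountably many non-isomorphic uniformized liftings that are not defined over a number field.
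\end{enumerate}
\end{theorem}

In the other direction, algebraicity does not characterize Shimura curves, even among canonical liftings in the strict sense.

\begin{theorem}\label{genus four}
The smooth projective model over $\Z_{13}$ of the genus four curve
\[
y^{12}=z^3(1-z)^2
\]
is a canonical lifting in the sense of Theorem \ref{Mochizuki}. Its Fuchsian group is not arithmetic.
\end{theorem}

\begin{remark}
These results do not answer Mochizuki's question completely. The indigenous bundles in Theorem \ref{main} are not ordinary, and the proof needs the residue field to be $\bar\F_p$ rather than a finite field. We do not decide whether an \emph{ordinary} canonical lifting of a curve over a finite field can be transcendental.
\end{remark}

Theorem \ref{main} comes from a deformation result. To a uniformizing crystal we attach in \S2 an isocrystal $H_K$, the parabolic cohomology of its adjoint, together with a surjection
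\[
\mathrm{pr}:H_K\to H^1(X,T_X(-D))_K .
\]
Let $H_0\subset H_K$ be the part of slope zero.

\begin{theorem}\label{deformation}
Let $(X,D)$ carry a uniformizing crystal, and put $m=\dim H_0$ and $e=\dim\mathrm{pr}(H_0)$. Then there is a family $(X_v,D_v)$, $v\in(p\Z_p)^m$, of uniformized liftings of $(X,D)_k$ whose members have transcendence degree at least $e$ for all $v$ outside a set of Haar measure zero. If $e>0$, these members fall into uncountably many isomorphism classes.
\end{theorem}

The idea is to let Frobenius act on a small ball in the moduli space of connections. This point of view is that of \cite[Ch.~III]{Mo} and \cite{LSYZ}, and it also appears in Deligne's discussion of counting local systems \cite{De}. In the ordinary case the fixed point is isolated. A class of slope zero is a neutral direction for Frobenius, and we show that it integrates to a family of fixed points. Each fixed point then determines a lifting of the curve, on which its Hodge line extends.

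\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{hyperelliptic} gives, for every odd $p$ and every $f\ge1$, a uniformized curve with four marked points such that $\dim\mathrm{pr}(H_0)\ge\binom{3f-1}{f}$. Proposition \ref{Shimura} gives, for large $p$, a uniformized curve without marked points such that $\mathrm{pr}(H_0)\ne0$. Apply Theorem \ref{deformation} to these curves.
\end{proof}

The sections are arranged as follows. In \S2 we describe the cohomology of a uniformizing crystal. Theorem \ref{deformation} is proved in \S3--\S4, and \S5 supplies the classes of slope zero. The proof of Theorem \ref{genus four} in \S6 is independent of the other sections.

\section{Uniformizing crystals}

We recall how crystals are moved between liftings. Let $\gamma_1,\gamma_2$ be two morphisms into a formal open subset of $X$ which agree modulo $p$, and let $t$ be a local coordinate. The Taylor series
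\begin{equation}\label{Taylor}
\gamma_1^*s\longmapsto\sum_{n\ge0}\frac{(\gamma_1^*t-\gamma_2^*t)^n}{n!}\,\gamma_2^*(\nabla_{\partial_t}^ns),
\end{equation}
with its usual logarithmic variant along $D$, identifies the two pullbacks of a connection. Since $p$ is odd, it converges for every connection, and also in families. It transports a connection to any other lifting of $(X,D)_k$. It also glues the pullbacks by local Frobenius liftings to the connection $F^*V$. These two operations are compatible.

Fix a uniformizing crystal $(V,\nabla,L,\varphi)$ on $(X,D)$, and put $d=3g-3+r$. Let $\g$ be the bundle of traceless endomorphisms of $V$. The line $L$ induces a filtration on $\g$, whose graded pieces in degrees $-1,0,1$ are $T_X(-D)$, $\sO_X$ and $\Omega_X(D)$. Let $R$ be the residue of $\nabla$. Consider the complex
\[
C^\bullet=\bigl[\g\xrightarrow{\ \nabla\ }\{\eta\in\g\otimes\Omega_X(D):\mathrm{Res}\,\eta\in[R,\g|_D]\}\bigr],
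\]
and set $H=\mathbb H^1(X,C^\bullet)$.

\begin{lemma}\label{Hodge}
The groups $\mathbb H^0$ and $\mathbb H^2$ of $C^\bullet$ vanish, and there is an exact sequence of free $W$-modules
\[
0\to H^0(X,\Omega_X^{\otimes2}(D))\to H\xrightarrow{\ \mathrm{pr}\ }H^1(X,T_X(-D))\to0 .
\]
The same holds modulo $p$. In particular $H$ has rank $2d$.
\end{lemma}

\begin{proof}
The residue $R$ is nilpotent and maps $L|_D$ isomorphically onto $(V/L)|_D$. Hence $V|_D=L|_D\oplus\ker R$. For the resulting grading of $\g|_D$, the submodule $[R,\g|_D]$ is the sum of the pieces of degrees $-1$ and $0$. So the graded pieces of $C^\bullet$, in degrees $-1,0,1,2$, are
\[
[T_X(-D)\to0],\quad[\sO_X\to\sO_X],\quad[\Omega_X(D)\to\Omega_X(D)],\quad[0\to\Omega_X^{\otimes2}(D)].
\]
The two middle arrows are brackets with the Kodaira-Spencer isomorphism. They are isomorphisms because $p\ne2$. Finally $H^0(T_X(-D))$ and $H^1(\Omega_X^{\otimes2}(D))$ vanish on both fibers, by hyperbolicity.
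\end{proof}

Conjugation by $\varphi$ identifies $F^*\g[1/p]$ with $\g[1/p]$. It induces a $\sigma$-linear bijection $\varphi_H$ of $H_K=H[1/p]$. Thus $H_K$ is a filtered isocrystal with Hodge degrees $-1$ and $2$, and $\Fil^2H_K=\ker(\mathrm{pr})$.

We say that $V$ is \emph{geometric} in either of the following cases: it is the first de Rham cohomology of a family of elliptic curves on $X-D$, semistable along $D$; or $D$ is empty and $V$ is the Dieudonn\'e module of a direct factor of the $p$-divisible group of an abelian scheme on $X$. By the crystalline comparison theorem \cite{Fa}, $H_K$ is then the filtered isocrystal attached to the parabolic cohomology of the corresponding $p$-adic local system. In particular it is \emph{weakly admissible}. This means that the Hodge and Newton numbers satisfy $t_H\le t_N$ on every subisocrystal, with equality on $H_K$. Equality therefore holds on every direct factor of the filtered isocrystal.

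\begin{lemma}\label{rank}
If $V$ is geometric, then $\dim\mathrm{pr}(H_0)\ge\frac23\dim H_0$.
\end{lemma}

\begin{proof}
With $m=\dim H_0$ and $e=\dim\mathrm{pr}(H_0)$, we have $2(m-e)-e=t_H(H_0)\le t_N(H_0)=0$.
\end{proof}

\section{Frobenius as analytic map}

In this section the lifting $(X,D)$ is fixed and only the connection varies. Consider the deformations of $(V,\nabla)_k$ over Artinian local $W$-algebras, with trivial determinant and with residues of determinant zero. The non-zero nilpotent matrices form a smooth subscheme of $\mathfrak{sl}_2$, with tangent space $[R,\mathfrak{sl}_2]$ at $R$. So this problem is controlled by $C^\bullet\otimes k$. By Lemma \ref{Hodge}, it is pro-represented by a power series ring
\[
W[[z]]=W[[z_1,\dots,z_{2d}]].
\]
Let $\sV$ be the universal connection, and let $V_z$ be its fiber at $z\in(pW)^{2d}$. We choose the coordinates so that $V_0=V$. The tangent module $W^{2d}$ at the origin is then identified with $H$.

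\begin{proposition}\label{Psi}
There is a tuple $\Psi\in K[[z]]^{2d}$ with the following properties:
\begin{enumerate}
\item $\Psi(0)=0$, and $\Psi(p^2w)\in W[[w]]^{2d}$;
\item if $A$ is the linear part of $\Psi$, then $A\circ\sigma=\varphi_H$;
\item for $z\in(p^3W)^{2d}$, there is a morphism of crystals $F^*V_z\to V_{\Psi(\sigma z)}$ which reduces to $\varphi$ modulo $p$ and whose determinant is $p$ times a unit.
\end{enumerate}
\end{proposition}

\begin{proof}
Substitute $z=p^2w$ in $\sV$. Let $\sE$ be the Frobenius pullback of the result, where Frobenius acts on $W[[w]]$ by $\sigma$ on the coefficients and fixes the variables. For $z\in(p^3W)^{2d}$, the fiber of $\sE$ at $w=\sigma(z)/p^2$ is $F^*V_z$.

Modulo the ideal $I=(p^2w_1,\dots,p^2w_{2d})$, the family $\sE$ is the constant family $F^*V$. On the members $U_i$ of an affine cover, lift this identification to isomorphisms of bundles
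\[
\tau_i:F^*V\,\hat\otimes\,W[[w]]\to\sE
\]
of determinant one. The transition maps $\tau_j^{-1}\tau_i$ are congruent to $1$ modulo $I$, and the connections $\tau_i^{-1}\nabla\tau_i$ are congruent to the constant connection modulo $I$.

Conjugate these transition maps and connections by $\varphi$. As $p\varphi^{-1}$ is integral, we obtain transition maps and connections on $V\,\hat\otimes\,W[[w]]$ which are integral, and which are congruent to the constant ones modulo $p^{-1}I$. They define a connection $\sE'$ and a horizontal map $\sE\to\sE'$, given on each $U_i$ by $\varphi$. The determinant of $\sE'$ is trivial. Its residues are nilpotent, because Frobenius pullback and conjugation preserve this property.

Hence $\sE'$ is a deformation of $(V,\nabla)_k$ over $W[[w]]$, equal to $V$ at $w=0$. Define $\Psi(p^2w)$ to be its classifying map. Then (i) and (iii) hold by construction. Modulo $(w)^2$, the construction pulls a cocycle of $C^\bullet$ back by Frobenius and conjugates it by $\varphi$. This is the definition of $\varphi_H$, which gives (ii).
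\end{proof}

The Dieudonn\'e-Manin theorem gives two facts, for which $k$ has to be algebraically closed. The map $1-\varphi_H$ is surjective on $H_K$, and $H_0$ has a $K$-basis $b_1,\dots,b_m$ fixed by $\varphi_H$. Multiplying by powers of $p$, we take the $b_i$ in $H$.

\begin{proposition}\label{fixed}
There are an integer $n\ge3$ and a tuple $c\in W[[v_1,\dots,v_m]]^{2d}$ with
\[
c(v)\equiv v_1b_1+\dots+v_mb_m\pmod{(v)^2},
\]
such that $z=p^nc(v)$ satisfies $z=\Psi(\sigma z)$ for all $v\in(p\Z_p)^m$.
\end{proposition}

\begin{proof}
The map $1-\varphi_H$ is a continuous linear surjection of $\Q_p$-Banach spaces. So it is open, and $p^aH\subset(1-\varphi_H)H$ for some $a\ge0$. Put $n=a+4$ and $\Psi_n(z)=p^{-n}\Psi(p^nz)$. By Proposition \ref{Psi} (i), the terms of $\Psi_n$ of degree $s\ge2$ have coefficients in
\[
p^{(n-2)s-n}W\subset p^aW.
\]
The linear part of $\Psi_n$ is still $A$.

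Write $c=\sum_Jc_Jv^J$ and $c^\sigma=\sum_J\sigma(c_J)v^J$. We solve $c=\Psi_n(c^\sigma)$ degree by degree. In degree one the equation says $\varphi_H(b_i)=b_i$. For $|J|\ge2$ it has the form
\[
(1-\varphi_H)c_J=r_J,
\]
where $r_J$ is a polynomial, with coefficients in $p^aW$, in the coordinates of the $\sigma(c_{J'})$ with $|J'|<|J|$. By induction $r_J\in p^aH$, so we may choose $c_J\in H$. For $v\in(p\Z_p)^m$ the series converges, and $\sigma(c(v))=c^\sigma(v)$. The proposition follows.
\end{proof}

\begin{corollary}\label{crystals}
For $z=p^nc(v)$ as above, there is a morphism of crystals $\varphi_z:F^*V_z\to V_z$ whose determinant is $p$ times a unit and whose kernel modulo $p$ is $F^*L_k$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{Psi} (iii) to the fixed point $z$.
\end{proof}

\section{Hodge line as moduli map}

The line $L_k$ need not extend to a subbundle of $V_z$ on $X$. We make it extend by changing the lifting of the curve. The same use of the Kodaira-Spencer isomorphism is made in \cite{Mo} and \cite{Xia}.

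\begin{proposition}\label{reglue}
There is a deformation of $(X,D)_k$ over $W[[w]]$, with fibers $(X^w,D^w)$ for $w\in(pW)^{2d}$, such that:
\begin{enumerate}
\item its fiber at $w=0$ is $(X,D)$, and its derivative there is $\pm p^2\,\mathrm{pr}$;
\item the transport of $V_{p^2w}$ to $(X^w,D^w)$ contains a line subbundle lifting $L_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover the $p$-adic completion of $X$ by two affine open sets $U_1,U_2$, such that $U_{12}=U_1\cap U_2$ misses $D$ and has an \'etale coordinate $t$. We work over $W[[w]]$ with the family $\sV$, after substituting $z=p^2w$. It is constant modulo $I=(p^2w_1,\dots,p^2w_{2d})$. Choose line subbundles $L_i\subset\sV|_{U_i}$ which equal $L$ modulo $I$.

For $\delta\in I\sO(U_{12})$, let $\gamma$ be the automorphism of $U_{12}$ which is the identity modulo $I$ and sends $t$ to $t+\delta$. The isomorphism $\gamma^*\sV\to\sV$ of \eqref{Taylor} carries $\gamma^*L_2$ to $L_1$ if and only if
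\begin{equation}\label{delta}
s+\delta\,\nabla_{\partial_t}s+\sum_{n\ge2}\frac{\delta^n}{n!}\nabla_{\partial_t}^ns\equiv0\pmod{L_1}
\end{equation}
for every local generator $s$ of $L_2$. The image of $s$ in $\sV/L_1$ vanishes modulo $I$, and the image of $\nabla_{\partial_t}s$ generates $\sV/L_1$. On $I\sO$ the last sum is a $p$-adic contraction in $\delta$. Hence \eqref{delta} has a unique solution $\delta$.

Glue $U_1$ and $U_2$ along $\gamma$. This gives a pointed formal curve over $W[[w]]$, which is algebraizable. By construction, $L_1$ and $L_2$ glue to a line subbundle of the transported connection. This proves (ii).

Modulo $(w)^2$, the difference between $L_2$ and $L_1$ is a cocycle with values in $\mathcal Hom(L,V/L)\cong T_X(-D)$. Its class is the image under $\mathrm{pr}$ of the class $p^2w$ of the deformation of the connection. By \eqref{delta}, the vector field $\delta\,\partial_t$ is this cocycle up to sign. This proves (i).
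\end{proof}

\begin{proof}[Proof of Theorem \ref{deformation}]
Take $n$ and $c$ from Proposition \ref{fixed}. Let $(X_v,D_v)$ be the fiber at $w=p^{n-2}c(v)$ of the family in Proposition \ref{reglue}. The transport of $V_{p^nc(v)}$ to this curve has a line subbundle lifting $L_k$. Its Kodaira-Spencer map is an isomorphism, because it is one modulo $p$. Corollary \ref{crystals} provides the Frobenius structure. So $(X_v,D_v)$ is uniformized.

Choose an \'etale chart of the moduli stack $\mathcal M_{g,r}$ over $\Z$ around $(X,D)_k$, with an \'etale map $(u_1,\dots,u_d)$ to $\mathbb A^d_\Z$. On our family, the functions $u_i$ become power series $u_i(v)\in W[[v]]$. By Propositions \ref{fixed} and \ref{reglue}, the image of their Jacobian matrix at $v=0$ is spanned over $K$ by the vectors $\mathrm{pr}(b_i)$. So this matrix has rank $e$. After renumbering, $u_1(v),\dots,u_e(v)$ have $K$-linearly independent linear terms. They are therefore algebraically independent over $K$.

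Let $P$ be a non-zero polynomial over $\Z$ in $e$ variables. Then $P(u_1(v),\dots,u_e(v))$ is a non-zero element of $W[[v]]$. Its zero set in $(p\Z_p)^m$ has measure zero, by Strassman's theorem and Fubini's theorem. There are countably many $P$. Hence, for almost all $v$, the numbers $u_1(v),\dots,u_e(v)$ are algebraically independent over $\Q$. They are algebraic over the field of moduli of $(X_v,D_v)_K$, which gives the bound on the transcendence degree.

If $e>0$, every fiber of $v\mapsto u_1(v)$ has measure zero. So $u_1$ takes uncountably many values on any set of full measure. A given isomorphism class accounts for finitely many of these values, and the last assertion follows.
\end{proof}

\section{Classes of slope zero}

\subsection{Hyperelliptic curves}
Fix $f\ge1$ and put $N=4(p^{3f}-1)$. Let $X$ be the smooth projective model over $W$ of
\[
y^2=1-x^N,
\]
and let $D$ consist of the four points above $x=0$ and $x=\infty$. The function $\lambda=(1+y)/2$ satisfies $4\lambda(1-\lambda)=x^N$. So $\lambda:X\to\Pl$ is a tame cyclic cover branched only at $0,1,\infty$, and $D$ is the reduced preimage of these three points.

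Pull back the Legendre family along $\lambda$. The poles of $\lambda$ have the even order $N/2$, so the resulting family is semistable. Its Kodaira-Spencer map is an isomorphism, since this holds for the Legendre family and the cover is log \'etale. Its logarithmic crystalline cohomology is thus a geometric uniformizing crystal $V$ on $(X,D)$.

\begin{proposition}\label{hyperelliptic}
For this crystal, $\dim\mathrm{pr}(H_0)\ge\binom{3f-1}{f}$.
\end{proposition}

\begin{proof}
We compute slopes as one does for an abelian variety with complex multiplication. The group $\mu_N(W)$ acts on $X$ by $x\mapsto\zeta x$ and fixes $\lambda$. The hyperelliptic involution $\iota$ sends $\lambda$ to $1-\lambda$. Since $\sqrt{-1}\in W$, the Legendre curves with parameters $\lambda$ and $1-\lambda$ are isomorphic, by an isomorphism which is unique up to sign. The sign acts trivially on $\g$. Hence $\mu_N\times\langle\iota\rangle$ acts on the filtered isocrystal $H_K$.

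For $j\in\Z/N\Z$, let $H(j)\subset H_K$ be the subspace on which $\iota$ acts by $-1$ and $\zeta$ acts by $\zeta^j$. As $\varphi_H$ is $\sigma$-linear, it maps $H(j)$ onto $H(pj)$. The part of $H^0(X,\Omega_X^{\otimes2}(D))$ on which $\iota=-1$ has the basis
\[
\frac{x^j}{y}\Bigl(\frac{dx}{x}\Bigr)^2,\qquad0<j<N/2 .
\]
By Serre duality, the corresponding part of $H^1(X,T_X(-D))$ contains exactly the characters with $N/2<j<N$, each once. By Lemma \ref{Hodge}, $H(j)$ is a line for $j\ne0,N/2$. Its Hodge degree is $2$ if $0<j<N/2$, and it is $-1$ if $N/2<j<N$.

Let $O$ be an orbit of multiplication by $p$ on these indices, and put $H(O)=\bigoplus_{j\in O}H(j)$. Frobenius permutes the lines cyclically, so $H(O)$ has a single slope. It is a direct factor of a weakly admissible filtered isocrystal, so this slope is the average of the Hodge degrees. Thus $H(O)$ has slope zero exactly when one third of the elements of $O$ lie between $0$ and $N/2$.

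Take a word of length $3f$ with $f$ letters equal to $0$ and $2f$ letters equal to $p-1$. Repeating it gives the base $p$ expansion of a fraction $j/N$ between $0$ and $1$. Multiplication by $p$ rotates the word. Moreover $j/N<1/2$ exactly when the word begins with $0$. So $H(j)\subset H_0$ for every such word. There are $\binom{3f-1}{f}$ words beginning with $p-1$, and $\mathrm{pr}$ is injective on the sum of the corresponding lines.
\end{proof}

\subsection{Shimura curves}
On a modular curve or a Shimura curve, the slopes of $H_K$ are those of cusp forms of weight four, lowered by one. So we need a newform whose Hecke eigenvalue $a_p$ has valuation exactly one. We normalize the valuation by $v_p(p)=1$.

We use the following case of the lifting theorem of Fakhruddin-Khare-Patrikis \cite[Theorem A]{FKP}. Let $p$ exceed an absolute constant. Let $\bar\rho:G_\Q\to\mathrm{GL}_2(\bar\F_p)$ be odd, and irreducible on $G_{\Q(\zeta_p)}$. Fix a geometric lift of $\det\bar\rho$, and a finite set $S$ containing $p$ and all primes of ramification. For each $\ell\in S$, fix a local lift $\rho_\ell$ with this determinant, where $\rho_p$ is crystalline with distinct Hodge-Tate weights. Then $\bar\rho$ has a geometric lift which is crystalline at $p$ with these weights, and which is congruent to a conjugate of each $\rho_\ell$ modulo any prescribed power of $p$. The lift may ramify at further primes.

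\begin{lemma}\label{newform}
For all sufficiently large $p$, there is a newform of weight four and level prime to $p$ which has $v_p(a_p)=1$ at some place above $p$, and which belongs to the discrete series at two finite primes.
\end{lemma}

\begin{proof}
Choose an imaginary quadratic field in which $p$ is inert, and a newform of weight four and level prime to $p$ with complex multiplication by that field. Let $\rho_0$ be its Galois representation, and $\bar\rho$ the reduction of $\rho_0$.

By Fontaine-Laffaille theory \cite{FL}, a two-dimensional crystalline representation of $G_{\Q_p}$ with Hodge-Tate weights $0,3$ and $v_p(a_p)>0$ has irreducible reduction. Inertia acts on the reduction by the cubes of the two fundamental characters of level two. So the reduction is determined by its determinant. This applies to $\rho_0$, for which $a_p=0$. For $p\ge7$ the ratio of these two characters has order greater than two, so $\bar\rho$ is irreducible on $G_{\Q(\zeta_p)}$.

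By Chebotarev's theorem, there are two primes $\ell_1,\ell_2$ at which $\rho_0$ is unramified, and whose Frobenius elements act as complex conjugation on $\bar\rho$ and on $\zeta_p$. Then $\ell_i\equiv-1\pmod p$, and $\bar\rho(\mathrm{Frob}_{\ell_i})$ has eigenvalues $\pm1$. We prescribe local lifts with determinant $\det\rho_0$ as follows:
\begin{itemize}
\item at $p$, a crystalline lift with weights $0,3$ and $a_p=p$, which exists by the preceding paragraph;
\item at $\ell_1$ and $\ell_2$, a ramified lift of Steinberg type, which exists because the ratio of the eigenvalues is $\ell_i$ modulo $p$;
\item at the other primes where $\rho_0$ ramifies, the restriction of $\rho_0$.
\end{itemize}
Let $\rho$ be a global lift which approximates these closely. It is modular by the modularity lifting theorem in the Fontaine-Laffaille range \cite[Theorem 0.3]{DFG}. Its newform has weight four and level prime to $p$. A congruence between crystalline representations in this range gives a congruence between their Fontaine-Laffaille modules, so $v_p(a_p)=1$.

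Finally, $\rho$ is ramified at $\ell_i$ while $\bar\rho$ is not. As $\ell_i\not\equiv1\pmod p$, a character of $G_{\Q_{\ell_i}}$ with unramified reduction is unramified. So the local component at $\ell_i$ is not a principal series.
\end{proof}

\begin{proposition}\label{Shimura}
For all sufficiently large $p$, there is a projective curve over $W$ with a geometric uniformizing crystal such that $\mathrm{pr}(H_0)\ne0$.
\end{proposition}

\begin{proof}
By the Jacquet-Langlands correspondence, the form of Lemma \ref{newform} transfers to the indefinite quaternion algebra over $\Q$ of discriminant $\ell_1\ell_2$. Choose a sufficiently small level, prime to $p$, at which it occurs. The corresponding Shimura curve has a smooth projective model over $W$ \cite{Bu}. The $p$-divisible group of its universal abelian surface is $G\times G$, where $G$ has height two and is principally polarized and everywhere versal (see also \cite[\S2]{Xia}). The Dieudonn\'e module $V$ of $G$ is a geometric uniformizing crystal on each connected component.

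The Galois representation of the newform occurs in the first cohomology of this curve with coefficients in the symmetric square \cite{Ca}. Its crystalline slopes are $1$ and $2$, because $v_p(a_p)=1$. Since $\g=\mathrm{Sym}^2V\otimes(\det V)^{-1}$, the slope $0$ occurs in $H_K$ for some component. Lemma \ref{rank} finishes the proof.
\end{proof}

\section{A canonical curve of genus four}

We first recall the definitions in Theorem \ref{Mochizuki}, for a curve $X$ without marked points in characteristic $p$ \cite[Ch.~II]{Mo}. An indigenous bundle is the same as a regular projective connection. It is \emph{nilpotent} if its $p$-curvature is nilpotent. Projecting the $p$-curvature to the quotient $T_X$ of the adjoint bundle gives the \emph{square Hasse invariant} $\mathfrak h\in H^0(X,\Omega_X^{\otimes(p-1)})$. The bundle is \emph{ordinary} if Frobenius followed by multiplication by $\mathfrak h$ is bijective on $H^1(X,T_X)$. By Serre duality, this means that
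\begin{equation}\label{Cartier}
H^0(X,\Omega_X^{\otimes2})\to H^0(X,\Omega_X^{\otimes2}),\qquad q\mapsto\mathcal C(\mathfrak hq)
\end{equation}
is bijective. Here the Cartier operator is extended by the rule $\mathcal C(\eta^p\theta)=\eta\,\mathcal C(\theta)$ for rational one-forms $\eta$ and $\theta$.

Indigenous bundles coming from hypergeometric equations go back to Ihara \cite{Ih} and are studied by Bouw-Wewers \cite{BW}. Bouw-M\"oller \cite{BM} studied the reductions of uniformizing equations of non-arithmetic groups. The point below is to verify ordinariness on a projective curve; symmetry then identifies the canonical lifting.

Let $p=13$, and let $X$ be the smooth projective curve $y^{12}=z^3(1-z)^2$ over $\F_{13}$. The map $z:X\to\Pl$ is a $\mu_{12}$-cover with ramification indices $4,6,12$ over $0,1,\infty$. So $X$ has genus four. Consider the hypergeometric equation
\begin{equation}\label{hypergeometric}
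z(1-z)u''+\bigl(c-(a+b+1)z\bigr)u'-ab\,u=0,\qquad(a,b,c)=\bigl(\tfrac14,\tfrac13,\tfrac34\bigr).
\end{equation}
Its exponent differences at $0,1,\infty$ are $\frac14,\frac16,\frac1{12}$. Hence it pulls back to a regular projective connection $P$ on $X$, which is invariant under $\mu_{12}$.

\begin{lemma}\label{Hasse}
The bundle $P$ is nilpotent. Up to a non-zero constant, its square Hasse invariant is
\[
\mathfrak h_0=\frac{h^2\,(dz)^{12}}{z^9(1-z)^{10}},\qquad h=1+3z+7z^2+8z^3 .
\]
\end{lemma}

\begin{proof}
Modulo $13$ we have $(a,b,c)=(10,9,4)$. The coefficients of $h$ satisfy
\[
(n+1)(n+4)h_{n+1}=(n+10)(n+9)h_n,
\]
so $h$ solves \eqref{hypergeometric}. The equation for the Wronskian has the rational solution $\Delta=z^9(1-z)^{10}$. Hence the $p$-curvature has trace zero and a non-zero kernel, and so it is nilpotent.

If the $p$-curvature were zero, there would be a second rational solution, and $\Delta\,dz/h^2$ would be exact. But
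\begin{equation}\label{h2}
h^2=1+6z+10z^2+6z^3+6z^4+8z^5+12z^6,
\end{equation}
so $h^{-2}\equiv1+7z+2z^3\pmod{z^4}$. The coefficient of $z^{12}$ in $\Delta/h^2$ is therefore $2$, and the form is not exact.

Let $s$ be the horizontal section given by $h$. The $p$-curvature is horizontal and kills $s$, so it is $s\otimes s$ times the $13$th power of a non-zero rational one-form. The image of $s\otimes s$ in the tangent bundle is, up to sign, $(h^2/\Delta)\,\partial_z$. Thus $\mathfrak h=\xi^{13}\mathfrak h_0$ for a non-zero rational function $\xi$.

On $X$, the differential $\mathfrak h_0$ has order zero above $0,1,\infty$. Elsewhere it is regular, with zeros of order at most $6$. Since $\mathfrak h$ is regular, $\xi$ has no pole, and so it is constant.
\end{proof}

\begin{lemma}\label{ordinary}
The bundle $P$ is ordinary.
\end{lemma}

\begin{proof}
We decompose $H^0(X,\Omega_X^{\otimes2})$ under $\mu_{12}$. Write $y^j=z^{j/4}(1-z)^{j/6}$. Let $\alpha\ge-3/2$ and $\beta\ge-5/3$ be minimal with $\alpha\equiv j/4$ and $\beta\equiv j/6$ modulo $\Z$. Regularity above $0,1,\infty$ shows that the eigenspace with the character of $y^j$ has the basis
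\[
q_i=z^{\alpha+i}(1-z)^\beta(dz)^2,\qquad0\le i\le-\tfrac{13}{6}-\alpha-\beta .
\]
Put $A=-12\alpha-9$ and $B=-12\beta-10$. Then
\[
\mathfrak h_0q_i=\bigl(z^\alpha(1-z)^\beta dz\bigr)^{13}\cdot z^{A+i}(1-z)^Bh^2\,dz .
\]
So \eqref{Cartier} preserves each eigenspace. The coefficient of $q_l$ in $\mathcal C(\mathfrak h_0q_i)$ is the coefficient of $z^{13l+12-A-i}$ in $(1-z)^Bh^2$. Using \eqref{h2}, we obtain the following matrices over $\F_{13}$ on the non-zero eigenspaces:
\[
\begin{array}{c|c|c|c}
j&(12\alpha,12\beta)&(A,B)&\text{matrix}\\ \hline
2&(-18,-20)&(9,10)&\left(\begin{smallmatrix}4&8\\12&5\end{smallmatrix}\right)\\
3&(-15,-18)&(6,8)&3\\
4&(-12,-16)&(3,6)&6\\
6&(-18,-12)&(9,2)&5\\
8&(-12,-20)&(3,10)&10\\
9&(-9,-18)&(0,8)&5\\
10&(-18,-16)&(9,6)&3\\
11&(-15,-14)&(6,4)&2
\end{array}
\]
The dimensions add up to $9=3g-3$. The first matrix has determinant $2$, so all the blocks are invertible.
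\end{proof}

\begin{proof}[Proof of Theorem \ref{genus four}]
By Lemmas \ref{Hasse} and \ref{ordinary}, the pair $(X,P)$ has a canonical lifting $\tilde X$ over $\Z_{13}$. By the uniqueness in Theorem \ref{Mochizuki}, the action of $\mu_{12}$ on $(X,P)$ lifts to $\tilde X$. The quotient is a projective line over $\Z_{13}$, and the cover is tamely branched along three disjoint sections. We may take these sections to be $0,1,\infty$. A tame cover lifts uniquely once its branch divisor has been lifted. Hence $\tilde X$ is the smooth projective model of $y^{12}=z^3(1-z)^2$.

The Fuchsian group of this curve has index $12$ in the triangle group of signature $(4,6,12)$. The invariant trace field of the latter is $\Q(\sqrt3)$. By Takeuchi's criterion \cite{Ta}, the group is arithmetic only if the non-trivial conjugate of
\[
\cos^2\frac\pi4+\cos^2\frac\pi6+\cos^2\frac\pi{12}+2\cos\frac\pi4\cos\frac\pi6\cos\frac\pi{12}-1=\frac{3+\sqrt3}{2}
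\]
is negative. That conjugate is $(3-\sqrt3)/2>0$, so the group is not arithmetic.
\end{proof}

\end{document}
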